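\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\G{\Gamma}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wa}{\mathrm{w}_\alpha}
\newcommand{\MFL}{\mathrm{MFL}}
\newcommand{\MLR}{\mathrm{MLR}}

\begin{document}
\title[Sharp orders for area trapping polymers]{The sharp orders of facet length and local roughness in the area trapping polymer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
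In Poissonian last passage percolation, consider a longest increasing path across an $n\times n$ square among those enclosing area at least $(\frac12+\alpha)n^2$. Basu, Ganguly and Hammond found the exponents $3/4$ and $1/2$ for the facets of its convex hull and for its inward deviation from the hull. Their upper bounds apply to interior facets and to a random dense set of $\alpha$. We determine both quantities up to constant factors: the maximum facet length has order $n^{3/4}(\log n)^{1/4}$ and the maximum local roughness has order $n^{1/2}(\log n)^{1/2}$. This holds with high probability for the entire path, simultaneously for all maximizers and all $\alpha$ in a compact subset of $(0,\frac12)$. We also prove that the constrained length has variance of order $n^{2/3}$, and that the path deviates from its limit shape by order $n^{2/3}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

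A random interface that must enclose a large area is curved on large scales and rough on small ones. Its convex hull shows where one regime gives way to the other, through the length of the hull's facets and the depth to which the interface dips beneath them. For locally Brownian interfaces these quantities are well understood. Following Alexander \cite{Alexander}, Hammond \cite{AH1,AH2} proved that for a random cluster droplet of area $n^2$ their maxima have orders $n^{2/3}(\log n)^{1/3}$ and $n^{1/3}(\log n)^{2/3}$. D'Alimonte and Panis \cite{DP} found the same orders for an area-constrained random walk.

Basu, Ganguly and Hammond \cite{BGH} introduced a counterpart in the Kardar--Parisi--Zhang class, the \emph{area trapping polymer}. It is a longest increasing path through a Poisson process subject to an area constraint. (Other global constraints on such paths are studied in \cite{DJP,BG,BS}.) They identified its limit shape and proved that, for every value of the area parameter $\alpha$, the maximum facet length is at least $n^{3/4-\e}$ and the maximum local roughness is at least $n^{1/2-\e}$. In the other direction they showed that any given interval contains \emph{some} $\alpha$, random and dependent on $n$, for which the bounds $n^{3/4+\e}$ and $n^{1/2+\e}$ hold away from the ends of the path. We know of no later improvement. In \cite[Section 1.4]{BGH} they ask for (1) a stronger upper bound, (2) the order of the excess area, (3) the orders of fluctuation of the path and of its length, and (4) the polylogarithmic corrections. We answer (1), (3) and (4), and give an upper bound for (2).

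The powers of the logarithm can be guessed as follows. A geodesic moves sideways by $h$ over a distance $\ell$ with probability about $\exp(-ch^3/\ell^2)$; compare the modulus of continuity in \cite{HS}. A facet of length $\ell$ has to overcome a curvature of order $1/n$, which needs $h\approx\ell^2/n$. There are polynomially many places to try, so the largest facet should satisfy $\ell^4/n^3\approx\log n$.

Two ingredients turn this into a proof. The first is a cube-root estimate, valid on all scales, for last passage percolation with a reward for area. We obtain it by replacing the area with a count of auxiliary Poisson points, which preserves the stationarity of Hammersley's process. Its upper tail adapts the generating function method of Rains \cite{Rains} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. Its lower tail comes from a convexity argument for the mean, followed by a superadditive bootstrap in the spirit of Ganguly and Hegde \cite{GH}. The second ingredient is a sprinkling argument, which shows that the constrained path cannot avoid rare heavy corridors. Modifying the environment along a geodesic is an idea found in \cite{BK,BSS}, and heavy paths are planted to force transversal deviations in \cite{AB}.

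\subsection{Model Definitions}
Let $\Pi$ be a rate one Poisson process on $\R^2$ and let $n$ be a positive integer. A \emph{path} is an increasing piecewise linear function $\gamma:[0,n]\to[0,n]$ from $(0,0)$ to $(n,n)$ whose other vertices are points of $\Pi$. Its length $|\gamma|$ is the number of points of $\Pi$ on its graph, and its area is $A(\gamma)=\int_0^n\gamma$. For $\alpha\in(0,\frac12)$ set
\[
L_\alpha(n)=\max\big\{|\gamma|:\ \gamma\text{ is a path with }A(\gamma)\ge(\tfrac12+\alpha)n^2\big\},
\]
with $\max\emptyset=0$. A path attaining this maximum is an \emph{$\alpha$-maximizer}. The constrained geodesic of \cite{BGH} is the $\alpha$-maximizer of least area; our results cover all of them.

\begin{definition}
Let $\G^*$ be the least concave majorant of a path $\G$. The maximal line segments in its graph are the \emph{facets}. The \emph{maximum facet length} $\MFL(\G)$ is the largest Euclidean length of a facet. The \emph{maximum local roughness} $\MLR(\G)$ is the largest Euclidean distance from a point of $\G$ to the graph of $\G^*$.
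\end{definition}

\subsection{Scaling exponents and their logarithmic corrections}
Fix $0<\alpha_1\le\alpha_2<\frac12$ throughout. We state the lower bounds first.

\begin{theorem}\label{t:lb}
For every $A\ge1$ there is $c=c(\alpha_1,\alpha_2,A)>0$ such that, for all large $n$, the following holds with probability at least $1-n^{-A}$. For every $\alpha\in[\alpha_1,\alpha_2]$ and every $\alpha$-maximizer $\G$,
\[
\MFL(\G)\ge c\,n^{3/4}(\log n)^{1/4},\qquad \MLR(\G)\ge c\,n^{1/2}(\log n)^{1/2}.
\]
\end{theorem}

The upper bounds come with a tail estimate.

\begin{theorem}\label{t:ub}
There is $C=C(\alpha_1,\alpha_2)$ such that, for all large $n$ and all $u\in[\log n,n^{1/100}]$, the following holds with probability at least $1-e^{-u}$. For every $\alpha\in[\alpha_1,\alpha_2]$, $\alpha$-maximizers exist, and each of them satisfies
\[
\MFL(\G)\le Cn^{3/4}u^{1/4},\qquad \MLR(\G)\le Cn^{1/2}u^{1/2},\qquad A(\G)-(\tfrac12+\alpha)n^2\le Cn^{5/4}u^{3/4}.
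\]
\end{theorem}

Taking $u=A\log n$ matches Theorem \ref{t:lb} up to constants. Taking $u$ to be a small power of $n$ gives the upper bounds of \cite{BGH}, with stretched exponential failure probability, for all $\alpha$ at once and with no facets excluded. The third inequality proves a bound suggested heuristically in \cite[Section 6.2]{BGH}.

\subsection{Fluctuations about the law of large numbers}
Let $c_\alpha>0$ be the solution of $\frac{1+c}{c}\big(1-\frac{\log(1+c)}{c}\big)=\frac12+\alpha$, and put
\[
\wa=\sqrt{1+c_\alpha}\,\frac{\log(1+c_\alpha)}{c_\alpha},\qquad
\psi_{\alpha,n}(x)=\frac{(1+c_\alpha)x}{1+c_\alpha x/n}.
\]
It is proved in \cite{BGH} that $L_\alpha(n)=2\wa n+o(n)$, with concentration on scale $n^{1/2+o(1)}$, and that the constrained geodesic lies within $o(n)$ of $\psi_{\alpha,n}$. We find the order of both errors.

\begin{theorem}\label{t:length}
Fix $\alpha\in(0,\frac12)$. There are $c,C>0$ such that, for all large $n$,
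\[
\P\big(|L_\alpha(n)-2\wa n|\ge sn^{1/3}\big)\le Ce^{-cs^{3/2}}\qquad(1\le s\le n^{1/20}),
\]
and $cn^{2/3}\le\operatorname{Var}L_\alpha(n)\le Cn^{2/3}$.
\end{theorem}

\begin{theorem}\label{t:dev}
Fix $\alpha\in(0,\frac12)$ and $\e>0$. There is $K$ such that, for all large $n$, with probability at least $1-\e$ every $\alpha$-maximizer satisfies
\[
K^{-1}n^{2/3}\le\sup_{0\le x\le n}|\G(x)-\psi_{\alpha,n}(x)|\le Kn^{2/3}.
\]
\end{theorem}

\subsection{Open questions and future directions}
The following are not settled here.
\begin{enumerate}
\item Do $\MFL$ and $\MLR$, divided by the orders above, converge to constants?
\item What is the true order of the excess area? We have no matching lower bound, and for the maximizer of least area we expect it to be much smaller than $n^{5/4}$.
\item Does $n^{-1/3}(L_\alpha(n)-2\wa n)$ converge in law?
\item The conjecture of \cite{BGH} on supercritical percolation remains open. Our proofs use the stationary measures of Hammersley's process and do not apply to it.
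\end{enumerate}

\subsection{Organization of the rest of the article}
Section \ref{s:est} introduces a calibrated weight for paths and states the estimates that it obeys. Section \ref{s:var} uses them to build competitors with prescribed endpoints and area. Section \ref{s:lln} bounds the modulus of continuity of $\G-\psi_{\alpha,n}$ and proves Theorems \ref{t:length} and \ref{t:dev}. Theorems \ref{t:lb} and \ref{t:ub} are proved in Sections \ref{s:lb} and \ref{s:ub}. Section \ref{s:post} contains the postponed proofs.

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $\alpha_1,\alpha_2$, or on the parameter $\kappa$ introduced below. We always take $n$ large.

\section{Important probability estimates}\label{s:est}

\subsection{Calibrated weights}
A \emph{curve} on $I=[x_0,x_1]$ is a nondecreasing function $\gamma:I\to\R$; jumps are allowed. It goes from $(x_0,\gamma(x_0))$ to $(x_1,\gamma(x_1))$. We set
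\[
|\gamma|=\#\{x\in(x_0,x_1]:(x,\gamma(x))\in\Pi\},\qquad A(\gamma)=\int_I\gamma\,dx,
\]
and write $L(p,q)$ for the largest $|\gamma|$ among curves from $p$ to $q$. Paths are curves.

A \emph{$\kappa$-gauge} on $I$ is a nondecreasing, piecewise affine function $\rho:I\to[1/\kappa,\kappa]$, not necessarily continuous. The \emph{calibrated weight} of $\gamma$ is
\[
H_\rho(\gamma)=|\gamma|-\int_I\rho\,d\gamma-\int_I\frac{dx}{\rho}.
\]
On a piece $[x_0,x_1]$ where $\rho$ is affine, $\int\rho\,d\gamma$ means $\rho(x_1)\gamma(x_1)-\rho(x_0)\gamma(x_0)-\rho'A(\gamma)$. Thus $H_\rho$ is additive under concatenation. If $\rho$ is affine and $\gamma,\tilde\gamma$ have the same endpoints, then
\begin{equation}\label{e:swap}
|\gamma|-|\tilde\gamma|=H_\rho(\gamma)-H_\rho(\tilde\gamma)-\rho'\big(A(\gamma)-A(\tilde\gamma)\big).
\end{equation}
A curve with derivative $\rho^{-2}$ is called a \emph{$\rho$-arc}. The deviation of $\gamma$ from a $\rho$-arc is measured by
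\[
d\nu=d\gamma-\rho^{-2}dx,\qquad \nu(J)=\int_Jd\nu .
\]
Expanding $1/(\rho+\varphi)$ gives the identity that we use most:
\begin{equation}\label{e:id}
H_{\rho+\varphi}(\gamma)=H_\rho(\gamma)-\int\varphi\,d\nu-\int\frac{\varphi^2}{\rho^2(\rho+\varphi)}\,dx .
\end{equation}

The gauge relevant to our problem is $\rho_\alpha(x)=(1+c_\alpha x/n)/\sqrt{1+c_\alpha}$. Its slope $\lambda_\alpha$ is of order $1/n$. Direct computation shows that $\psi_{\alpha,n}$ is a $\rho_\alpha$-arc of area $(\frac12+\alpha)n^2$ and that $\int_0^n dx/\rho_\alpha=\wa n$. Hence every curve from $(0,0)$ to $(n,n)$ satisfies
\begin{equation}\label{e:global}
|\gamma|=2\wa n+H_{\rho_\alpha}(\gamma)-\lambda_\alpha\big(A(\gamma)-(\tfrac12+\alpha)n^2\big).
\end{equation}

\subsection{Inputs from the unconstrained model}
We identify Poisson processes on the line with their counting functions, normalized to vanish at $0$. The first input is the stationarity of Hammersley's process.

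\begin{theorem}[\cite{AD,CG}]\label{t:stat}
Let $\rho,t>0$, and let all the Poisson processes below be independent of each other and of $\Pi$.
\begin{enumerate}
\item[(a)] Let $P$ and $S$ be Poisson processes on $(0,\infty)$ of rates $\rho$ and $1/\rho$. For $y\ge0$ let $h(y)$ be the larger of
\[
\sup_{0\le z\le y}\big[P(z)+L((0,z),(t,y))\big]\quad\text{and}\quad\sup_{0\le x<t}\big[S(x)+L((x,0),(t,y))\big].
\]
Then $h(0)=S(t)$, and $h-h(0)$ is a Poisson process of rate $\rho$.
\item[(b)] Let $P$ be a Poisson process on $\R$ of rate $\rho$, and let $h(y)=\sup_{z\le y}[P(z)+L((0,z),(t,y))]$. Then $h-h(0)$ has the law of $P$, and $\E h(0)=t/\rho$.
\end{enumerate}
\end{theorem}

The second input follows from the Tracy--Widom limit theorem.

\begin{theorem}[\cite{BDJ}]\label{t:bdj}
There is $p_0>0$ such that $\P(L(p,q)\ge2\sqrt t+t^{1/6})\ge2p_0$ whenever $p$ and $q$ are the lower left and upper right corners of a rectangle of sufficiently large area $t$.
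\end{theorem}

We also use the Harris--FKG inequality for Poisson processes \cite{LP}: two increasing events, or two decreasing events, are positively correlated. Finally, by Strassen's theorem \cite{Strassen}, two stochastically ordered finite point processes can be coupled so that one contains the other.

\subsection{Moderate deviation estimates}
For a bounded interval $Y$, possibly a single point $y$, define
\[
F_\rho(I;Y)=\sup\{H_\rho(\gamma):\ \gamma\text{ is a curve on }I\text{ with }\gamma(x_1)\in Y\}.
\]
The starting height is free. This variable depends only on $\Pi\cap(I\times\R)$, and its law does not change when $Y$ is translated. The next three propositions hold for every $\kappa>1$ and are proved in Section \ref{s:post}.

\begin{proposition}\label{p:exp}
For every $\kappa$-gauge $\rho$ on $I$ and every $0<\theta\le1$,
\[
\E\exp\big(\theta F_\rho(I;Y)\big)\le2\exp\big(\kappa\theta^3|I|+\kappa\theta^2|Y|\big).
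\]
\end{proposition}

\begin{proposition}\label{p:tail}
For every $\kappa$-gauge $\rho$ on an interval $I$ of length $R\ge1$,
\[
\P\big(|F_\rho(I;y)|\ge sR^{1/3}\big)\le Ce^{-cs^{3/2}}\qquad(1\le s\le R^{2/3}).
\]
The bound on the upper tail also holds if $|I|\le R$. Moreover, $\E F_\rho(I;Y)^2\le CR^{2/3}$ when $|I|=R$ and $|Y|\le R^{2/3}$.
\end{proposition}

\begin{proposition}\label{p:neg}
There is $\e_0=\e_0(\kappa)\in(0,1)$ such that $\E F_\rho(I;Y)\le-\e_0R^{1/3}$ whenever $\rho$ is an affine $\kappa$-gauge, $R=|I|$ is large and $|Y|=\e_0R^{2/3}$.
\end{proposition}

\section{A Variational Approach to Local Optimality}\label{s:var}

To learn anything about a maximizer we need competitors that have the same endpoints and slightly more area. We construct them by feedback: errors in position and area made on one scale are corrected on the next smaller scale.

\subsection{Curves with prescribed endpoints and area}
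Let $\rho$ be an affine gauge on $I=[x_0,x_1]$ and let $R=|I|$. A triple $(y_0,y_1,\fa)$ is \emph{$D$-compatible} with $\rho$ if the $\rho$-arc $\psi$ ending at $(x_1,y_1)$ satisfies
\[
|y_0-\psi(x_0)|\le D\qquad\text{and}\qquad|\fa-A(\psi)|\le RD .
\]

\begin{proposition}\label{p:steer}
Let $\rho$ be an affine $\kappa$-gauge, let $R$ be large, let $1\le s\le R^{1/5}$, and let $(y_0,y_1,\fa)$ be $s^{1/2}R^{2/3}$-compatible with $\rho$. With probability at least $1-Ce^{-cs^{3/2}}$ there is a curve $\gamma$ from $(x_0,y_0)$ to $(x_1,y_1)$ with
\[
|A(\gamma)-\fa|\le R/2,\qquad H_\rho(\gamma)\ge-CsR^{1/3}.
\]
\end{proposition}

A single step of the construction is provided by the following lemma.

\begin{lemma}\label{l:step}
Let $\rho$ be an affine $\kappa$-gauge on $J=[x_0,x_0+r]$, let $y\in\R$, and let $1\le s\le r^{2/3}/(4\kappa)^2$. With probability at least $1-Ce^{-cs^{3/2}}$ there is a curve on $J$, ending at height $y$ and determined by $\Pi\cap(J\times\R)$, with
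\[
H_\rho(\gamma)\ge-Csr^{1/3},\qquad|\nu(J)|\le Cs^{1/2}r^{2/3},\qquad\Big|\int_J(x-x_0)\,d\nu\Big|\le Cs^{1/2}r^{5/3}.
\]
\end{lemma}

\begin{proof}
Put $\eta=s^{1/2}r^{-1/3}$, $\varphi(x)=(x-x_0)/r$ and $\tilde\rho=\rho+\eta\varphi$. The five functions $\tilde\rho$, $\tilde\rho\pm\eta$ and $\tilde\rho\pm\eta\varphi$ are $2\kappa$-gauges. By Proposition \ref{p:tail}, with the stated probability $|F(J;y)|\le sr^{1/3}$ for all five. Choose $\gamma$ with $H_{\tilde\rho}(\gamma)\ge-2sr^{1/3}$. For $f\in\{1,\varphi\}$, identity \eqref{e:id} with the perturbations $\pm\eta f$ gives
\[
\eta\,\Big|\int_J f\,(d\gamma-\tilde\rho^{-2}dx)\Big|\le3sr^{1/3}+C\eta^2r\le Csr^{1/3}.
\]
Since $|\tilde\rho^{-2}-\rho^{-2}|\le C\eta$, the two bounds on $\nu$ follow. The bound on $H_\rho(\gamma)$ follows from \eqref{e:id} with the perturbation $-\eta\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:steer}]
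We may take $I=[0,R]$. Put $r_k=2^{-k}R$ and $s_k=s+k$, and let $m$ be the first index with $r_m\le R^{1/3}$. Since $s\le R^{1/5}$,
\begin{equation}\label{e:small}
\max_{k\le m}s_k^{1/2}r_k^{-1/3}\to0\qquad\text{as }R\to\infty .
\end{equation}
We build $\gamma$ from right to left, starting at $(R,y_1)$. Once it is defined on $[r_k,R]$, set
\[
a_k=y_0-\psi(0)+\int_{r_k}^Rd\nu,\qquad b_k=\fa-A(\psi)+\int_{r_k}^Rx\,d\nu .
\]
We shall maintain, for a constant $C_1\ge1$,
\begin{equation}\label{e:state}
|a_k|\le C_1s_k^{1/2}r_k^{2/3},\qquad|b_k|\le C_1s_k^{1/2}r_k^{5/3}.
\end{equation}
For $k=0$ this is the hypothesis. Suppose that it holds for $k-1$, and write $r=r_k$. Let $\eta$ be the function on $[r,2r]$, constant on each half, that solves
\[
\int_r^{2r}2\eta\rho^{-3}\,dx=a_{k-1},\qquad\int_r^{2r}2\eta\rho^{-3}x\,dx=b_{k-1}.
\]
Under $\rho^{-3}dx$ each half has mass of order $r$, and the two barycentres are at least $cr$ apart. So the solution exists, and $|\eta|\le CC_1s_k^{1/2}r^{-1/3}$.

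Apply Lemma \ref{l:step}, with parameter $s_k$ and the $2\kappa$-gauge $\rho+\eta$, first to the right half and then to the left half. In each case the gauge and the endpoint are determined by the points of $\Pi$ further to the right. Hence the conditional probability of failure is at most $C\exp(-cs_k^{3/2})$. Since $(\rho+\eta)^{-2}=\rho^{-2}-2\eta\rho^{-3}+O(\eta^2)$, the choice of $\eta$ cancels $a_{k-1}$ and $b_{k-1}$, and leaves
\[
|a_k|+|b_k|/r\le C_2s_k^{1/2}r^{2/3}+Cr\sup\eta^2 .
\]
Here $C_2$ comes from Lemma \ref{l:step} and does not depend on $C_1$. Take $C_1=C_2+1$. Then \eqref{e:small} yields \eqref{e:state} for large $R$. By \eqref{e:id}, we also have $H_\rho(\gamma|_{[r,2r]})\ge-Cs_kr^{1/3}$.

After stage $m$, we have $\gamma(r_m)-y_0=\int_0^{r_m}\rho^{-2}dx-a_m$, which lies in $[0,Cr_m]$ by \eqref{e:small} and \eqref{e:state}. Complete $\gamma$ with a line segment starting at $(0,y_0)$. This segment has weight at least $-Cr_m$. Integration by parts gives
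\[
\fa-A(\gamma)=b_m+\int_0^{r_m}x\,d\nu=O(r_m^2)=O(R^{2/3}).
\]
Summing the weights and the failure probabilities over $k$ finishes the proof.
\end{proof}

\subsection{Uniform estimates}
From now on fix $\kappa$ so that $4/\kappa\le\rho_\alpha\le\kappa/4$ on $[0,n]$ for all $\alpha\in[\alpha_1/2,\alpha_2]$. In particular $2\lambda_\alpha\le\kappa/n$. For $u\in[\log n,n^{1/100}]$ define the scales
\[
\omega(R)=R^{1/3}u^{2/3},\qquad d(R)=R^{2/3}u^{1/3},\qquad\ell_*=n^{3/4}u^{1/4},\qquad h_*=n^{1/2}u^{1/2}.
\]
Note that $d(R)^2=R\,\omega(R)$ and $h_*=d(\ell_*)=\ell_*^2/n$. The next result is a union bound, carried out in Section \ref{s:post}.

\begin{proposition}\label{p:good}
There are a constant $C_0$ and an event $\cg$ of probability at least $1-e^{-2u}$ on which the following hold. In (G1) and (G2), $I=[x_0,x_1]\subset[0,n]$ is any interval of length $R\ge n^{1/2}$, and $\rho$ is any affine $\kappa$-gauge on $I$.
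\begin{enumerate}
\item[(G1)] Every curve $\gamma$ on a subinterval of $I$, with values in $[-n,2n]$, has $H_\rho(\gamma)\le C_0\omega(R)$.
\item[(G2)] For every $d(R)$-compatible triple $(y_0,y_1,\fa)$ with $y_0,y_1\in[-n,2n]$, there is a curve $\gamma$ from $(x_0,y_0)$ to $(x_1,y_1)$ with $|A(\gamma)-\fa|\le n$ and $H_\rho(\gamma)\ge-C_0\omega(R)$.
\item[(G3)] For every curve $\gamma$ from $(0,0)$ to $(n,n)$ there is a path $\tilde\gamma$ with $|\tilde\gamma|\ge|\gamma|$ and $A(\tilde\gamma)\ge A(\gamma)-n^{21/20}$.
\end{enumerate}
Property (G3) alone holds with probability at least $1-\exp(-n^{1/10}/3)$.
\end{proposition}

On $\cg$, a curve of nearly maximal weight must follow an arc.

\begin{lemma}\label{l:arc}
Work on $\cg$. Let $I=[x_0,x_1]\subset[0,n]$ have length $R\ge n^{1/2}$, and let $\rho$ be an affine $(\kappa/2)$-gauge on $I$. If a curve $\gamma:I\to[-n,2n]$ has $H_\rho(\gamma)\ge-2C_0\omega(R)$, then $|\nu([x_0,x])|\le Cd(R)$ for all $x\in I$.
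\end{lemma}

\begin{proof}
Let $J=[x_0,x]$ and $\eta=d(R)/R=o(1)$. Applying (G1) on $[x,x_1]$ gives $H_\rho(\gamma|_J)\ge-3C_0\omega(R)$. Applying it on $J$ gives $H_{\rho\pm\eta}(\gamma|_J)\le C_0\omega(R)$. By \eqref{e:id}, $\eta|\nu(J)|\le4C_0\omega(R)+C\eta^2R\le C\omega(R)$.
\end{proof}

\begin{definition}
A path $\G$ is \emph{stable} if $|\gamma|\le|\G|$ for every curve $\gamma$ from $(0,0)$ to $(n,n)$ with $A(\gamma)\ge A(\G)+n^{11/10}$.
\end{definition}

By (G3), every maximizer is stable on $\cg$.

\begin{lemma}\label{l:local}
Work on $\cg$. Let $\G$ be stable, let $I=[x_0,x_1]\subset[0,n]$ have length $R\ge n^{7/10}$, and let $\rho$ be an affine $(\kappa/2)$-gauge on $I$ with $\rho'\le\kappa/n$. Suppose that $(\G(x_0),\G(x_1),\fa)$ is $\frac12d(R)$-compatible with $\rho$, where either
\begin{enumerate}
\item[(i)] $\fa=A(\G|_I)$, or
\item[(ii)] $\rho$ is constant and $\fa\ge A(\G|_I)$.
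\end{enumerate}
Then $H_\rho(\G|_I)\ge-2C_0\omega(R)$. In particular, Lemma \ref{l:arc} applies to $\G|_I$.
\end{lemma}

\begin{proof}
Since $2n^{11/10}\le Rd(R)/2$, we may apply (G2) with target area $\fa+2n^{11/10}$. The resulting curve has $A(\gamma)\ge A(\G|_I)+n^{11/10}$, so $|\gamma|\le|\G|_I|$ by stability. By \eqref{e:swap},
\[
H_\rho(\G|_I)\ge H_\rho(\gamma)-\rho'\big(A(\gamma)-A(\G|_I)\big)\ge-C_0\omega(R)-3\kappa n^{1/10}\ge-2C_0\omega(R).\qedhere
\]
\end{proof}

\section{Fluctuations about the limit shape}\label{s:lln}

\subsection{A modulus of continuity}
In this subsection we work on $\cg$, and $\alpha\in[\alpha_1,\alpha_2]$ is arbitrary. Apply (G2) on $[0,n]$ with the gauge $\rho_\alpha$ and target area $(\frac12+\alpha)n^2+2n^{11/10}$, and then apply (G3). Together with \eqref{e:global}, this shows that $\alpha$-maximizers exist and that
\begin{equation}\label{e:Llow}
L_\alpha(n)\ge2\wa n-C\omega(n).
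\end{equation}
Let $\G$ be any $\alpha$-maximizer, and write $\Delta=\G-\psi_{\alpha,n}$. We say that an affine gauge $\rho$ \emph{fits} $\G$ on $I=[x_0,x_1]$ if $(\G(x_0),\G(x_1),A(\G|_I))$ is $\frac12d(R)$-compatible with $\rho$, where $R=|I|$. Integrating by parts, this is the same as
\[
|\nu(I)|\le\tfrac12d(R),\qquad\Big|\int_I(x-x_0)\,d\nu\Big|\le\tfrac12Rd(R).
\]

\begin{theorem}\label{t:mod}
There are constants $K,C$ such that the following holds on $\cg$. For every interval $I\subset[0,n]$ of length $R\ge K\ell_*$, some affine $(\kappa/2)$-gauge $\rho_I$ fits $\G$ on $I$ and satisfies
\begin{equation}\label{e:fit}
\lambda_\alpha/2\le\rho_I'\le2\lambda_\alpha,\qquad\sup_I|\rho_I-\rho_\alpha|\le Cd(R)/R .
\end{equation}
Moreover, for all $x,x'\in[0,n]$,
\begin{equation}\label{e:mod}
|\Delta(x')-\Delta(x)|\le C\,d\big(\max(|x'-x|,\ell_*)\big).
\end{equation}
\end{theorem}

\begin{proof}
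By \eqref{e:global}, \eqref{e:Llow} and (G1), the excess area of $\G$ is at most $Cn\omega(n)=o(nd(n))$. So $\rho_\alpha$ fits $\G$ on $[0,n]$.

Next suppose that a $(\kappa/2)$-gauge $\rho$ with $\rho'\le2\lambda_\alpha$ fits $\G$ on an interval $J$ of length $r\ge\ell_*$. Let $J'\subset J$ have length at least $r/2$ and left endpoint $x_0'$. By Lemma \ref{l:local}(i), $|\nu(J'')|\le Cd(r)$ for every subinterval $J''$ of $J$. Let $\varphi$ be the affine function with
\[
\int_{J'}2\varphi\rho^{-3}f\,dx=-\int_{J'}f\,d\nu\qquad\text{for }f=1\text{ and }f=(x-x_0')/r .
\]
The right-hand sides are $O(d(r))$. The Gram matrix of these two functions under $r^{-1}\rho^{-3}dx$ on $J'$ is uniformly positive definite. Therefore
\begin{equation}\label{e:phi}
\sup_{J'}|\varphi|\le Cd(r)/r,\qquad|\varphi'|\le Cd(r)/r^2=Cn^{-1}(\ell_*/r)^{4/3}.
\end{equation}
Replacing $\rho$ by $\rho+\varphi$ adds $(2\varphi\rho^{-3}+O(\varphi^2))dx$ to $d\nu$. Both integrals $\int_{J'}f\,d\nu$ then become $O(d(r)^2/r)=o(d(r))$. Thus $\rho+\varphi$ fits $\G$ on $J'$, provided it is a gauge.

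Given $I$, choose nested intervals $[0,n]=I_0\supset\dots\supset I_k=I$ with $|I_j|=\min(n,2^{k-j}R)$ and $k$ minimal, and apply this step along them. The bounds \eqref{e:phi} form geometric series. At every stage, the accumulated change in the gauge is at most $Cd(R)/R=o(1)$, and the accumulated change in its slope is at most $Cn^{-1}K^{-4/3}$. The constants do not depend on $K$, so the latter is at most $\lambda_\alpha/2$ once $K$ is large. Hence every function that we meet is a $(\kappa/2)$-gauge with slope in $[\lambda_\alpha/2,2\lambda_\alpha]$. The induction therefore continues to the end and proves \eqref{e:fit}.

Finally, let $I$ contain $x$ and $x'$ and have length $R=\max(|x'-x|,K\ell_*)$. By Lemma \ref{l:local}(i) and \eqref{e:fit},
\[
|\Delta(x')-\Delta(x)|\le Cd(R)+R\sup_I|\rho_I^{-2}-\rho_\alpha^{-2}|\le Cd(R).\qedhere
\]
\end{proof}

\begin{corollary}\label{c:hull}
On $\cg$ we have $0\le\G^*-\G\le Ch_*$ on $[0,n]$. At every $x\in[n/8,7n/8]$, both one-sided derivatives of $\G^*$ are within $Ch_*/\ell_*$ of $\psi_{\alpha,n}'(x)$.
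\end{corollary}

\begin{proof}
We have $-C/n\le\psi_{\alpha,n}''\le-c/n$. With $R=|x'-x|$, \eqref{e:mod} gives
\[
\G(x')-\G(x)-\psi_{\alpha,n}'(x)(x'-x)\le Cd(\max(R,\ell_*))-cR^2/n\le Ch_* .
\]
So the line of slope $\psi_{\alpha,n}'(x)$ through $(x,\G(x)+Ch_*)$ lies above $\G$, and hence above $\G^*$. This proves the first claim. Combined with \eqref{e:mod}, it gives
\[
\G^*(x\pm\ell_*)-\G^*(x)=\pm\psi_{\alpha,n}'(x)\ell_*+O(h_*).
\]
The second claim follows by concavity.
\end{proof}

\subsection{Proofs of Theorems \ref{t:length} and \ref{t:dev}}
This subsection is not needed for Theorems \ref{t:lb} and \ref{t:ub}. Fix $\alpha$ and write $\rho=\rho_\alpha$ and $\psi=\psi_{\alpha,n}$. By \eqref{e:global}, every $\alpha$-maximizer satisfies
\begin{equation}\label{e:LH}
L_\alpha(n)-2\wa n\le H_\rho(\G)\le F_\rho([0,n];n).
\end{equation}

\begin{lemma}\label{l:chain}
For each $s\ge1$ there is a decreasing event $\mathcal D_s$, of probability at least $1-Ce^{-s}$, on which every curve $\gamma$ from $(0,0)$ to $(n,n)$ with $H_\rho(\gamma)\ge-sn^{1/3}$ satisfies $\sup|\gamma-\psi|\le Csn^{2/3}$.
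\end{lemma}

\begin{proof}
For a $\kappa$-gauge $\tilde\rho$ on an interval $J\subset[0,n]$ with right endpoint $x_1$, let
\[
G_{\tilde\rho}(J)=\sup_y\big[F_{\tilde\rho}(J;y)-n^{-1/3}|y-\psi(x_1)|\big].
\]
Split the $y$-axis into intervals of length $n^{2/3}$ and apply Proposition \ref{p:exp} to each, with $\theta=n^{-1/3}$. Summing gives $\E\exp(n^{-1/3}G_{\tilde\rho}(J))\le C$.

For $1\le k\le\frac13\log_2n$ put $\eta_k=10\cdot2^{k/2}n^{-1/3}$. For a dyadic subinterval $J$ of $[0,n]$ of length $2^{-k}n$, let $J^-$ and $J^+$ be the parts of $[0,n]$ to its left and right. Let $\mathcal D_s$ be the event that, for all such $k$ and $J$, the four variables $G_{\rho\pm\eta_k}(J)$ and $G_\rho(J^\pm)$ are at most $(s+k)n^{1/3}$. Empty parts are omitted. This event is decreasing, and its complement has probability at most $C\sum_k2^ke^{-s-k}\le Ce^{-s}$.

Let $\gamma$ be as in the statement, and put $D=n^{-2/3}\sup|\gamma-\psi|$. On $\mathcal D_s$,
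\[
H_\rho(\gamma|_J)\ge-(3s+2k+D)n^{1/3},\qquad H_{\rho\pm\eta_k}(\gamma|_J)\le(s+k+D)n^{1/3}.
\]
By \eqref{e:id}, $|\nu(J)|\le\frac1{10}2^{-k/2}(4s+3k+2D+C)n^{2/3}$. At a dyadic point, $\gamma-\psi$ is a sum of increments $\nu(J)$, with at most one for each $k$. Interpolating between dyadic points costs $O(n^{2/3})$, because $\gamma$ is monotone and $\psi$ is Lipschitz. Since $\sum_{k\ge1}2^{-k/2}<5/2$, we get $D\le D/2+Cs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:length}]
The upper tail follows from \eqref{e:LH} and Proposition \ref{p:tail}. For the lower tail, apply Proposition \ref{p:steer} on $[0,n]$ with $\fa=(\frac12+\alpha)n^2+2n^{11/10}$, and then use (G3) and \eqref{e:global}. The upper bound on the variance follows by integrating the tails. For $s>n^{1/20}$ we use $L_\alpha(n)\ge0$ on one side and Proposition \ref{p:exp} on the other.

For the lower bound on the variance we use a barrier event, as in \cite{BSS}. Fix $s$ so large that both $\mathcal D_s$ and $\{L_\alpha(n)\ge2\wa n-(s-1)n^{1/3}\}$ have probability at least $\frac12$. Fix an integer $k$ with $\e_0k^{2/3}/2>s$. Put $r=n/k$ and $I_i=[(i-1)r,ir]$. For each $i\le k$, cover the heights within $Csn^{2/3}$ of $\psi(ir)$ by a bounded number of intervals $Y$ of length $\e_0r^{2/3}$, where $C$ is the constant of Lemma \ref{l:chain}.

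By Propositions \ref{p:tail} and \ref{p:neg} and the one-sided Chebyshev inequality, each decreasing event $\{F_\rho(I_i;Y)\le-\e_0r^{1/3}/2\}$ has probability at least $c$. By the Harris--FKG inequality, all these events occur together with $\mathcal D_s$ with probability bounded away from zero. In that case, a curve from $(0,0)$ to $(n,n)$ with $H_\rho\ge-sn^{1/3}$ would have $H_\rho\le-k\e_0r^{1/3}/2<-sn^{1/3}$, so there is no such curve. By \eqref{e:LH}, $L_\alpha(n)<2\wa n-sn^{1/3}$. We have found two events of probability bounded below on which the values of $L_\alpha(n)$ differ by at least $n^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dev}]
The upper bound follows from \eqref{e:LH}, Theorem \ref{t:length} and Lemma \ref{l:chain}. For the lower bound we use the fact that confinement to a thin strip is costly, as in \cite{DJP,BGH}. Fix a large integer $k$, and define $r$ and $I_i$ as above. Let $Y_i$ be the interval of length $\e_0r^{2/3}$ centred at $\psi(ir)$. If some maximizer has $\sup|\G-\psi|\le\e_0r^{2/3}/2$, then
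\[
L_\alpha(n)-2\wa n\le\sum_{i=1}^kF_\rho(I_i;Y_i).
\]
The summands are independent, with means at most $-\e_0r^{1/3}$ and variances at most $Cr^{2/3}$. So the sum is less than $-\e_0k^{2/3}n^{1/3}/2$, except with probability $C/k$. By Theorem \ref{t:length}, the left-hand side is that small with probability at most $Ce^{-ck}$. Taking $k$ large completes the proof.
\end{proof}

\section{Lower Bound for Facet Length and Local Roughness}\label{s:lb}

In this section $u=A\log n$, and constants may depend on $A$. Let $t\in(0,1]$ and write
\[
\ell=t\ell_*,\qquad d=d(\ell),\qquad\omega=\omega(\ell).
\]
We also use small parameters $\delta$, $a$ and $\beta$. The constants $c,C$ do not depend on $t,\delta,a,\beta$, although these parameters affect how large $n$ must be.

Place $M=\lfloor n/(2\ell)\rfloor\ge n^{1/5}$ consecutive intervals of length $\ell$ in $[n/4,3n/4]$, and call them \emph{columns}. Fix an integer $\fa$ such that $\alpha'=\fa n^{-2}-\frac12$ lies in $[\alpha_1/2,\alpha_2]$. In the column $[x_0,x_0+\ell]$ we use the constant gauge $\rho=\rho_{\alpha'}(x_0)$, and we define the \emph{level} of a point $(x,y)$ to be $y-\rho^{-2}(x-x_0)$.

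\begin{definition}
A path $\G$ is \emph{flat} if, in every column $[x_0,x_0+\ell]$, the level of $(x,\G(x))$ stays within $\beta d$ of $\G(x_0)$.
\end{definition}

\begin{proposition}\label{p:flat}
There is $\beta>0$ such that the following holds for every $t\in(0,1]$, all large $n$ and every $\fa$. With probability at most $\exp(-n^{1/20})$, the event $\cg$ occurs and some $\alpha\in[\alpha_1,\alpha_2]$ with $\lfloor(\frac12+\alpha)n^2\rfloor=\fa$ has a flat $\alpha$-maximizer.
\end{proposition}

It is essential that $\beta$ does not depend on $t$. The proof has three steps.

\smallskip\noindent\textbf{Step 1:} We stack thin slanted corridors in each column. Each contains an unusually heavy curve with probability at least $n^{-1/10}$. We also show that the environment outside the corridors is typical along most of any flat path.

\smallskip\noindent\textbf{Step 2:} A flat path can use only a small part of a slanted corridor. If it passes near a heavy corridor in typical surroundings, a detour makes it longer and increases its area.

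\smallskip\noindent\textbf{Step 3:} We reveal which corridors are heavy only after choosing a candidate path. That path then passes near a heavy corridor with overwhelming probability.

\subsection{Corridors}
Let $\delta\le1/4$ be the reciprocal of an integer, let $0<a\le1$, and put $\beta=\delta a/10$. Divide each column into $1/\delta$ \emph{slots} of length $\delta\ell$. A \emph{cell} is a pair consisting of a column $[x_0,x_0+\ell]$ and an integer $j$ with $0\le3jad\le n$. A flat path \emph{visits} this cell if $\G(x_0)\in[3jad,3(j+1)ad)$.

The \emph{axis} of the cell is the line segment that starts at abscissa $x_0+\delta\ell$ and level $(3j+1)ad$, and ends at abscissa $x_0+(1-\delta)\ell$ and level $(3j+2)ad$. The \emph{corridor} of the cell consists of the points within vertical distance $\beta d$ of the axis. The corridors are disjoint, and a flat path can meet only the corridors of cells that it visits. Let $\Pi^\circ$ be the part of $\Pi$ outside all corridors.

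Given $g>0$, call a cell \emph{active} if some curve inside its corridor joins the ends of the axis and has $H_\rho\ge g\omega$. This is an increasing event that depends only on the corridor.

\begin{lemma}\label{l:active}
There are $g,a_0>0$, depending only on $\kappa$ and $A$, such that for $a\le a_0$ each cell is active with probability at least $n^{-1/10}$.
\end{lemma}

\begin{proof}
Let $\tilde\rho^{-2}$ be the slope of the axis, so that $|\tilde\rho-\rho|\le Cad/\ell$. Cut the axis into
\[
N=\Big\lfloor\frac{\log n}{10\log(1/p_0)}\Big\rfloor
\]
pieces of equal horizontal length $r\ge\ell/(2N)$. The ends of a piece span a rectangle of area $(r/\tilde\rho)^2$, and a curve joining them has $H_{\tilde\rho}=|\gamma|-2r/\tilde\rho$. By Theorem \ref{t:bdj}, with probability at least $2p_0$ some such curve has $H_{\tilde\rho}\ge(r/\kappa)^{1/3}$. On $\cg$, Lemma \ref{l:arc} shows that this curve stays within $Cd(r)=o(d)$ of the axis. So with probability at least $p_0$ there is such a curve inside the corridor.

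These $N$ events are independent, so they all occur with probability at least $p_0^N\ge n^{-1/10}$. The concatenated curve then has
\[
H_{\tilde\rho}\ge N(r/\kappa)^{1/3}\ge cN^{2/3}\ell^{1/3}\ge2g\omega
\]
for a suitable $g$. By \eqref{e:id}, its $H_\rho$-weight is smaller by at most $Ca^2d^2/\ell=Ca^2\omega$. This is at most $g\omega$ when $a$ is small.
\end{proof}

We now fix the parameters, in this order and independently of $t$:
\begin{equation}\label{e:par}
10\,C_0\delta^{1/3}\le g,\qquad a=\min(a_0,\delta^{5/3}/6),\qquad\beta=\delta a/10 .
\end{equation}

For a cell and a slot $J$ of its column, let $Y_J$ be the set of ordinates above the right end of $J$ whose levels lie in $[3jad-\beta d,\,3(j+1)ad+\beta d]$. Call the cell \emph{clean} if, for each slot $J$, the variable $F_\rho(J;Y_J)$ computed from $\Pi^\circ$ is at most $\ell^{1/3}u^{1/2}$.

\begin{lemma}\label{l:clean}
There is an event $\mathcal C$, determined by $\Pi^\circ$ and of probability at least $1-e^{-M}$, on which every flat path visits at least $M/2$ clean cells.
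\end{lemma}

\begin{proof}
Removing points can only decrease $F_\rho$, and $|Y_J|\le4ad$. By Proposition \ref{p:exp} with $\theta=\ell^{-1/3}$, a cell fails to be clean with probability at most
\[
q=2\delta^{-1}\exp\big(\kappa+4\kappa u^{1/3}-u^{1/2}\big)=o(1).
\]
Cells in different columns are independent. Given the cell that a flat path visits in one column, there are at most three possibilities in the next. So there is a deterministic family of at most $n3^M$ sequences of cells that contains the sequence visited by any flat path. Let $\mathcal C$ be the event that each of these sequences has at least $M/2$ clean cells. Then $\P(\mathcal C^c)\le n3^M2^Mq^{M/2}\le e^{-M}$.
\end{proof}

\subsection{The detour}

\begin{lemma}\label{l:detour}
On $\cg$, no flat stable path visits a cell that is both clean and active.
\end{lemma}

\begin{proof}
Suppose that a flat stable path $\G$ visits such a cell, in the column $I=[x_0,x_0+\ell]$. It can meet the corridor only where the level of the axis is within $2\beta d$ of $\G(x_0)$. These abscissas form an interval of length at most $4\beta\ell/a<\delta\ell$, which meets at most two slots. Use (G1) in those slots and cleanness in the others. Since $\ell^{1/3}u^{1/2}=o(\omega)$,
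\begin{equation}\label{e:light}
H_\rho(\G|_I)\le2C_0\delta^{1/3}\omega+\delta^{-1}\ell^{1/3}u^{1/2}\le3C_0\delta^{1/3}\omega .
\end{equation}

We build a competitor $\gamma$ on $I$. Between the ends of the axis it is the heavy curve provided by activity. In the first and last slots we use (G2) to join this curve to the endpoints of $\G|_I$. In each of these two slots, the levels to be joined differ by at most $3ad\le\delta^{2/3}d=d(\delta\ell)$. Here the $\rho$-arcs are lines of constant level. In the first slot we ask for the area of the arc plus $\delta\ell\,d(\delta\ell)=\delta^{5/3}\ell d$, and in the last slot for the area of the arc. Both triples are $d(\delta\ell)$-compatible.

The levels of the two arcs and of the corridor are at least $\G(x_0)-(2a+\beta)d$, while the level of $\G$ is at most $\G(x_0)+\beta d$. By \eqref{e:par}, and since $\ell d\ge t^{5/3}n^{5/4}$,
\[
A(\gamma)-A(\G|_I)\ge\delta^{5/3}\ell d-3a\ell d-2n\ge n^{11/10}.
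\]
Also $H_\rho(\gamma)\ge(g-2C_0\delta^{1/3})\omega$. As $\rho$ is constant, \eqref{e:swap} and \eqref{e:light} give
\[
|\gamma|-|\G|_I|\ge(g-5C_0\delta^{1/3})\omega>0 .
\]
This contradicts stability.
\end{proof}

\subsection{Sprinkling}

\begin{proof}[Proof of Proposition \ref{p:flat}]
Let $Q$ be a corridor. By the Harris--FKG inequality, the law of $\Pi\cap Q$ given that its cell is active dominates its law given that the cell is inactive. By Strassen's theorem there is a pair $X_Q\subset X_Q^+$ in which $X_Q$ has the inactive law and $X_Q^+$ has the active law. Let $\xi_Q$ be a Bernoulli variable whose mean is the probability of activity. Take $\Pi^\circ$, the pairs and the Bernoulli variables all independent. We may realize $\Pi$ by setting $\Pi\cap Q=X_Q^+$ if $\xi_Q=1$, and $\Pi\cap Q=X_Q$ otherwise.

Let $\mathcal F$ be the $\sigma$-field generated by $\Pi^\circ$, all the pairs, and the $\xi_Q$ of the cells that are not clean. Cleanness depends only on $\Pi^\circ$. So, given $\mathcal F$, the clean cells are active independently, each with probability at least $n^{-1/10}$.

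Let $\Pi^-\subset\Pi$ be obtained by using $X_Q$ in every clean cell. It is $\mathcal F$-measurable. Among the flat paths of the configuration $\Pi^-$ that have area at least $\fa$, choose a longest one, $\G_0$, by a fixed measurable rule, if there is any. Then $\G_0$ is $\mathcal F$-measurable. By Lemma \ref{l:clean},
\begin{equation}\label{e:miss}
\P(\G_0\text{ exists and visits no clean active cell})\le e^{-M}+(1-n^{-1/10})^{M/2}\le\exp(-n^{1/20}).
\end{equation}

Now suppose that $\cg$ holds and that $\G$ is a flat $\alpha$-maximizer, where $\fa\le(\frac12+\alpha)n^2<\fa+1$. By Lemma \ref{l:detour}, $\G$ visits no clean active cell, so all its points belong to $\Pi^-$. Hence $\G_0$ exists, and since $\Pi^-\subset\Pi$ it is a path of $\Pi$ with $|\G_0|\ge L_\alpha(n)$.

By (G3), any curve from $(0,0)$ to $(n,n)$ with area at least $A(\G_0)+n^{11/10}$ can be converted into a path that is no shorter and has area at least $\fa+1$. Its length is therefore at most $L_\alpha(n)\le|\G_0|$. So $\G_0$ is stable. By Lemma \ref{l:detour} again, $\G_0$ visits no clean active cell, and the event in \eqref{e:miss} occurs.
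\end{proof}

\subsection{Proof of Theorem \ref{t:lb}}
Let $I\subset[n/8,7n/8]$ have length $R\le\ell_*$. On $I$, the function $\psi_{\alpha,n}'$ varies by $O(\ell_*/n)=O(h_*/\ell_*)$, and changing $\alpha$ by $n^{-2}$ changes it by $O(n^{-2})$. Corollary \ref{c:hull} therefore provides a constant $C_3$ with the following property. On $\cg$, for every $\alpha$-maximizer, all $x,x',z\in I$ and $|\alpha'-\alpha|\le n^{-2}$,
\begin{equation}\label{e:line}
\big|\G^*(x')-\G^*(x)-\rho_{\alpha'}(z)^{-2}(x'-x)\big|\le C_3Rh_*/\ell_*=C_3(R/\ell_*)^{1/3}d(R).
\end{equation}
Take $\beta$ from Proposition \ref{p:flat}, and then choose $t$ so that $C_3t^{1/3}\le\beta/2$. A union bound over the at most $n^2$ values of $\fa$ shows that, with probability at least $1-n^{-A}$, the event $\cg$ holds and no $\alpha\in[\alpha_1,\alpha_2]$ has a flat maximizer. We work on this event, and let $\G$ be any maximizer.

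\smallskip\noindent\emph{Local roughness.} If $\G^*-\G\le\beta d/2$ throughout $[n/4,3n/4]$, then \eqref{e:line} shows that $\G$ is flat. So there is $x\in[n/4,3n/4]$ with
\begin{equation}\label{e:deep}
\G^*(x)-\G(x)>\beta d/2=c_1h_*,\qquad c_1=\beta t^{2/3}/2 .
\end{equation}
By Corollary \ref{c:hull}, $\G^*$ has bounded slope on $[n/8,7n/8]$. Hence $(x,\G(x))$ is at Euclidean distance at least $cc_1h_*$ from the graph of $\G^*$. This is the required bound on $\MLR(\G)$.

\smallskip\noindent\emph{Facet length.} Suppose that every facet has length at most $\e\ell_*$, where $\e\le1/3$ is a constant. Then $x$ lies in an interval $I=[x_0,x_1]$ of length $R\in[\e\ell_*,3\e\ell_*]$ at whose endpoints $\G=\G^*$. Let $\rho$ be the constant gauge $\rho_\alpha(x)$, and let $\psi$ be the $\rho$-arc ending at $(x_1,\G(x_1))$.

If $\e$ is small, then \eqref{e:line} gives $|\G^*-\psi|\le d(R)/2$ on $I$. So Lemma \ref{l:local}(ii) applies with $\fa=A(\G^*|_I)$, and it gives $|\G-\psi|\le Cd(R)$ on $I$. Thus
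\[
\G^*(x)-\G(x)\le Cd(R)\le C(3\e)^{2/3}h_* .
\]
For small $\e$ this contradicts \eqref{e:deep}. Hence $\MFL(\G)>\e\ell_*$. \qed

\section{Upper Bound for Facet Length and Local Roughness}\label{s:ub}

\begin{proof}[Proof of Theorem \ref{t:ub}]
We work on $\cg$, which does not depend on $\alpha$. The existence of maximizers was shown in Section \ref{s:lln}, and Corollary \ref{c:hull} gives $\MLR(\G)\le Ch_*$.

Let a facet lie above $[x,x']$, and suppose that $R=x'-x\ge\ell_*$. The path meets the facet at both ends and lies below it at the midpoint $z$. Therefore
\[
cR^2/n\le\psi_{\alpha,n}(z)-\frac{\psi_{\alpha,n}(x)+\psi_{\alpha,n}(x')}2\le\frac{\Delta(x)+\Delta(x')}2-\Delta(z)\le Cd(R),
\]
by \eqref{e:mod}. This says that $R^{4/3}\le Cnu^{1/3}$. So every facet has horizontal extent at most $C\ell_*$. By \eqref{e:mod} again, its vertical extent is also at most $C\ell_*$. Hence $\MFL(\G)\le C\ell_*$.

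For the excess area, take an interval $I$ of length $R=K'\ell_*$, where $K'\ge K$, and let $\rho_I$ be as in Theorem \ref{t:mod}. Since $\rho_I$ fits $\G$, we may apply (G2) with the endpoints of $\G|_I$ and target area $A(\G|_I)-Rd(R)/2$. By \eqref{e:swap}, \eqref{e:fit} and (G1), the resulting curve satisfies
\[
|\gamma|-|\G|_I|\ge-2C_0\omega(R)+\tfrac12\lambda_\alpha\big(\tfrac12Rd(R)-n\big).
\]
We have $Rd(R)=n(K')^{4/3}\omega(R)$, so the right-hand side is positive when $K'$ is a large constant. Substitute $\gamma$ for $\G|_I$ and apply (G3). This produces a path that is longer than $\G$ and has area at least $A(\G)-Rd(R)$. That path must violate the area constraint. Hence
\[
A(\G)-(\tfrac12+\alpha)n^2\le Rd(R)\le Cn^{5/4}u^{3/4}.\qedhere
\]
\end{proof}

\section{Proofs of the postponed statements}\label{s:post}

If $\rho\le\tilde\rho$ are gauges, then $H_\rho+\int dx/\rho\ge H_{\tilde\rho}+\int dx/\tilde\rho$. Every $\kappa$-gauge is a uniform limit of piecewise constant $\kappa$-gauges, both from above and from below. So in proving Proposition \ref{p:exp}, and the bounds on expectations below, we may assume that
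\[
I=[x_0,x_N],\qquad\rho=\rho_j\text{ on }(x_{j-1},x_j),\qquad\rho_1\le\dots\le\rho_N .
\]
We set $\rho_0=0$.

\subsection{Proof of Proposition \ref{p:exp}}
By vertical translation and monotone convergence, it is enough to treat $Y\subset(0,\infty)$ and to restrict the supremum to curves with $\gamma(x_0)\ge0$. Put
\[
\sigma_j=\frac{\theta\rho_j}{e^\theta-1},
\]
and let $\sigma$ be the corresponding step function. Let $P_j$ be a Poisson process on $(0,\infty)$ of rate $\sigma_j-\sigma_{j-1}$, and let $S$ be a Poisson process on $I$ of intensity $1/\sigma$, with $S(x_0)=0$. These processes are independent of each other and of $\Pi$. Set $h_0=0$, and let $h_j(y)$ be the larger of
\[
\sup_{0\le z\le y}\big[h_{j-1}(z)+P_j(z)+L((x_{j-1},z),(x_j,y))\big]\quad\text{and}\quad\sup_{x_{j-1}\le x<x_j}\big[S(x)+L((x,0),(x_j,y))\big].
\]
By induction, $h_j(0)=S(x_j)$ and $h_j-h_j(0)$ is a Poisson process of rate $\sigma_j$. Indeed, $h_{j-1}-h_{j-1}(0)+P_j$ is a Poisson process of rate $\sigma_j$ that is independent of $S$ and $\Pi$ in the $j$th strip, so Theorem \ref{t:stat}(a) applies.

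Since $(e^\theta-1)\sigma_N=\theta\rho_N$, the process
\[
Z(y)=\exp\big(\theta[h_N(y)-S(x_N)-\rho_Ny]\big)
\]
is a martingale of mean one with independent multiplicative increments. Doob's $L^2$ inequality gives
\[
\E\sup_YZ\le2\exp\big((e^\theta-1)^2\sigma_N|Y|/2\big)\le2\exp(\kappa\theta^2|Y|).
\]
Let $\tilde\E$ be the expectation when the intensity of $S$ is changed to $e^{-\theta}/\sigma$. The Radon--Nikodym derivative is $\exp(-\theta S(x_N)+(1-e^{-\theta})\int dx/\sigma)$. Also $(1-e^{-\theta})/\sigma=(2\cosh\theta-2)/(\theta\rho)\le(\theta+\theta^3)/\rho$. With $V=\sup_{y\in Y}[h_N(y)-\rho_Ny]$, we obtain
\begin{equation}\label{e:V}
\tilde\E e^{\theta V}\le2\exp\Big((\theta+\theta^3)\int_I\frac{dx}\rho+\kappa\theta^2|Y|\Big).
\end{equation}

Now fix $\Pi$ and a curve $\gamma$ with $\gamma(x_0)\ge0$ and $\gamma(x_N)=y\in Y$. The recursion gives $h_N(y)\ge|\gamma|+\sum_jP_j(\gamma(x_{j-1}))$. Averaging over the $P_j$ and summing by parts,
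\[
\tilde\E[e^{\theta V}\mid\Pi]\ge\exp\Big(\theta\Big[|\gamma|+\sum_j(\rho_j-\rho_{j-1})\gamma(x_{j-1})-\rho_Ny\Big]\Big)=\exp\Big(\theta\Big[|\gamma|-\int\rho\,d\gamma\Big]\Big).
\]
Take the supremum over $\gamma$, average over $\Pi$, and use \eqref{e:V}. \qed

\subsection{Proof of Proposition \ref{p:tail}}
The upper tail follows from Proposition \ref{p:exp} with $\theta=cs^{1/2}R^{-1/3}$. The choice $\theta=R^{-1/3}$ shows that the positive part of $R^{-1/3}F_\rho(I;Y)$ has bounded exponential moment whenever $|I|\le R$ and $|Y|\le R^{2/3}$. It remains to control the negative part.

\smallskip\noindent\textbf{Step 1: the mean.} For $j<N$, let $B_j(y)$ be the supremum of $H_\rho$ over curves on $[x_j,x_N]$ that start at height $y$ and end in $Y$. Let $B_N$ equal $0$ on $Y$ and $-\infty$ elsewhere. Let $M_j(y)=P(y)-\rho_jy$, where $P$ is a Poisson process on $\R$ of rate $\rho_j$ independent of $\Pi$; thus $M_0=0$. Define
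\[
f_j=\E\sup_y[M_j(y)+B_j(y)],\qquad g_j(\tau)=\E\sup_y[\tau M_j(y)+B_{j-1}(y)].
\]
Then $f_0=\E F_\rho(I;Y)$. Splitting curves at $x_j$ gives
\[
\sup_z[M_j(z)+B_{j-1}(z)]=\sup_y\Big[h(y)-\rho_jy-\frac{x_j-x_{j-1}}{\rho_j}+B_j(y)\Big],
\]
where $h$ is as in Theorem \ref{t:stat}(b) for the $j$th strip and is independent of $B_j$. That theorem yields
\begin{equation}\label{e:gf}
g_j(1)=f_j .
\end{equation}

For the rest of this step let $Y=\{0\}$, so that $f_N=0$. We claim that there is $\Lambda=CR^{1/3}$ such that
\begin{equation}\label{e:g2}
g_j(\tau)\le\Lambda\qquad\text{for all }j\text{ and all }\tau\in[0,2].
\end{equation}
Let $J=[x_{j-1},x_N]$, $y_*=-\int_J\rho^{-2}dx$ and $\eta=R^{-1/3}/(2\kappa)$. By \eqref{e:id},
\[
B_{j-1}(y)+\eta|y-y_*|\le\max_\pm F_{\rho\pm\eta}(J;0)+C\eta^2R ,
\]
and the right-hand side has mean at most $CR^{1/3}$. The exponential martingale inequality for the Poisson process gives
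\[
\P\Big(\sup_y\big[2|M_j(y)-M_j(y_*)|-\eta|y-y_*|\big]\ge v\Big)\le4e^{-c\eta v}\qquad(v>0),
\]
so this supremum has mean at most $C/\eta$. Since $\E M_j(y_*)=0$, adding the two bounds proves \eqref{e:g2}. All these expectations are also bounded below, as is seen by evaluating at $y=0$.

Put $\e_j=1-\rho_{j-1}/\rho_j$. Realize $M_{j-1}$ by deleting each point of the process underlying $M_j$ with probability $\e_j$. Then $\E[M_{j-1}(y)\mid M_j]=(1-\e_j)M_j(y)$, and Jensen's inequality gives $f_{j-1}\ge g_j(1-\e_j)$. The function $g_j$ is convex, so \eqref{e:gf} and \eqref{e:g2} give
\[
f_{j-1}\ge(1+\e_j)g_j(1)-\e_jg_j(2)\ge(1+\e_j)f_j-\e_j\Lambda .
\]
In other words, $\Lambda-f_{j-1}\le(1+\e_j)(\Lambda-f_j)$. Now $1+\e_1=2$, and $1+\e_j\le\rho_j/\rho_{j-1}$ for $j\ge2$. Hence $\Lambda-f_0\le2\kappa^2\Lambda$, whatever the value of $N$. Writing $D(I)=\max(-F_\rho(I;0),0)$, we conclude that for some $m=m(\kappa)$,
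\begin{equation}\label{e:mean}
\E D(I)\le m|I|^{1/3}\qquad\text{whenever }|I|\ge1 .
\end{equation}

\smallskip\noindent\textbf{Step 2: an exponential moment.} Split $I$ into equal intervals $I_1,\dots,I_k$. Working from right to left, choose in each of them an almost optimal curve that ends where the previous one starts. The strips are independent and the law of $F_\rho(I_i;y)$ does not depend on $y$. Hence $D(I)$ is stochastically dominated by a sum of independent copies of $D(I_1),\dots,D(I_k)$.

Fix $k\ge2$ with $ke^{2-k^{1/3}}\le\frac12$. Then fix $\theta\in(0,1]$ with $2\theta mk^{2/3}\le\frac12$ and $\theta\kappa k^{2/3}\le1$. We claim that
\begin{equation}\label{e:boot}
\E\exp\big(\theta D(I)/|I|^{1/3}\big)\le e\qquad\text{for all $\kappa$-gauges and all }|I|\ge1 .
\end{equation}
A constant curve shows that $D(I)\le\kappa|I|$, which settles the case $|I|\le k$. For longer intervals we use induction on $\lceil\log_k|I|\rceil$. Let $W_i=D(I_i)/|I_i|^{1/3}$ and $\theta'=\theta k^{-1/3}$. Considering separately the cases $\theta'W_i\le1$ and $\theta'W_i>1$, we have
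\[
e^{\theta'W_i}\le1+2\theta'W_i+e^{1-k^{1/3}}e^{\theta W_i}.
\]
By \eqref{e:mean} and the induction hypothesis, the left-hand side of \eqref{e:boot} is at most
\[
\big(1+2\theta'm+e^{2-k^{1/3}}\big)^k\le\exp\big(2\theta mk^{2/3}+ke^{2-k^{1/3}}\big)\le e .
\]
This proves \eqref{e:boot}. The second moment bound follows, since $F_\rho(I;Y)\ge F_\rho(I;y)$ for $y\in Y$.

\smallskip\noindent\textbf{Step 3: the tail.} We may assume that $N'=\lfloor(\theta s/2)^{3/2}\rfloor$ is at least $1$, and we have $N'\le R$. Split $I$ into $N'$ equal intervals. By the domination in Step 2 and \eqref{e:boot},
\[
\P\big(D(I)\ge sR^{1/3}\big)\le\exp\big(N'-\theta s(N')^{1/3}\big)\le e^{-N'}.\qed
\]

\subsection{Proof of Proposition \ref{p:neg}}
We use the notation of Step 1 above, with $|Y|\le R^{2/3}$. The process $M_j$ can be realized as $M_{j-1}$ plus an independent centred process. So Jensen's inequality and \eqref{e:gf} give $f_{j-1}\le g_j(1)=f_j$. By Doob's inequality,
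\[
g_1(1)=f_1\le f_N=\E\sup_YM_N\le2(\kappa|Y|)^{1/2}.
\]
Approximate the affine gauge $\rho$ from below by step gauges with $\rho_1=\rho(x_0)$. If $M$ is a centred Poisson process of rate $\rho(x_0)$ independent of $\Pi$, we obtain
\begin{equation}\label{e:negup}
\E\sup_\gamma\big[M(\gamma(x_0))+H_\rho(\gamma)\big]\le2(\kappa|Y|)^{1/2},
\end{equation}
where the supremum is over curves on $I$ that end in $Y$.

By Propositions \ref{p:exp} and \ref{p:steer}, there is $K_0=K_0(\kappa)$ such that the following event has probability at least $\frac12$. First, $F_\rho(I;Y)\le K_0R^{1/3}$. Second, there are two curves ending in $Y$, with $H_\rho\ge-K_0R^{1/3}$, whose starting heights are $2R^{2/3}$ apart.

Given $\Pi$, choose $\gamma_0$ ending in $Y$ with $H_\rho(\gamma_0)\ge F_\rho(I;Y)-1$, and let $z_0$ be its starting height. On the event just described, one of the two curves starts at a height $z_1$ with $|z_1-z_0|\ge R^{2/3}$. The supremum in \eqref{e:negup} is always at least $M(z_0)+H_\rho(\gamma_0)$. On that event it exceeds this quantity by at least
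\[
\max\big(M(z_1)-M(z_0)-2K_0R^{1/3},\,0\big).
\]
By the central limit theorem, the conditional mean of this excess given $\Pi$ is at least $cR^{1/3}$. Also $\E[M(z_0)\mid\Pi]=0$. Hence
\[
\E F_\rho(I;Y)\le1-cR^{1/3}/2+2(\kappa|Y|)^{1/2}.
\]
Taking $|Y|=\e_0R^{2/3}$ with $\e_0$ small finishes the proof. \qed

\subsection{Proof of Proposition \ref{p:good}}
We discard the null event that a point of $\Pi$ has an integer abscissa. Consider intervals with integer endpoints in $[0,n]$, integer heights in $[-n,2n]$, integer values of $R$ and $\fa$, and affine $2\kappa$-gauges whose slope and initial value are multiples of $n^{-3}$. Only polynomially many choices are relevant. Apply the upper tail of Proposition \ref{p:tail}, and Proposition \ref{p:steer}, with $s=C_4u^{2/3}$. Since $u\ge\log n$, a union bound shows that for large $C_4$ the following both hold with probability at least $1-e^{-3u}$: (G1) for all these discrete data, and (G2) for all these discrete data that are $2d(R)$-compatible, with area error at most $R/2$.

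We pass to general data by rounding. A $\kappa$-gauge that is affine on an interval of length at least $n^{1/2}$ has slope $O(n^{-1/2})$, so it stays a $2\kappa$-gauge after rounding and after extension by a unit length. Rounding it changes the weights in question by $O(1)$.

For (G1), extend the curve by constants to the smallest interval with integer endpoints, and round its final value up. This lowers the weight by at most $O(1)$.

For (G2), round $x_0$ and $y_0$ up, and round $x_1$ and $y_1$ down. Subtract from $\fa$ the areas under the constants $y_0$ and $y_1$ on the two discarded end intervals, and round the result. The new triple is $2d(R)$-compatible. Extend the curve obtained for it by those two constants, resetting its values at $x_0$ and $x_1$ to $y_0$ and $y_1$. This lowers the weight by at most $O(1)$ and leaves an area error of at most $R/2+1\le n$.

For (G3), let $D=n^{1/10}$. Every axis-parallel rectangle of area $D$ in $[0,n]^2$ contains in its interior a rectangle of area at least $D/2$ with corners in $n^{-2}\mathbb Z^2$. So, with probability at least $1-e^{-D/3}$, every such rectangle has a point of $\Pi$ in its interior. Assume this.

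Given $\gamma$, list $(0,0)$, the points of $\Pi$ on $\gamma$, and $(n,n)$ in increasing order. Consecutive points span rectangles of areas $q_i$, and $\gamma$ lies below the top side of each. If $q_i\le D$, join the two points by a segment. This loses area at most $q_i/2\le\sqrt{Dq_i}$. If $q_i>D$, shrink the rectangle towards its upper left corner by the factor $\sqrt{D/q_i}$, and route the path through a point of $\Pi$ in the smaller rectangle. This also loses area at most $\sqrt{Dq_i}$. By the Cauchy--Schwarz inequality, $\sum_i\sqrt{q_i}\le n$. The total loss is therefore at most $n\sqrt D=n^{21/20}$.

Finally, $e^{-3u}+e^{-D/3}\le e^{-2u}$. \qed

\end{document}
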